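# Deadlock Monitors for Multi-Request RPC: Subpolynomial Overhead in the AND Model and a Polynomial Lower Bound in the OR Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Services that communicate by remote procedure calls (RPC) often issue several calls at once, then wait for all responses (the AND model) or for the first one (the OR model). Distributed monitors can detect the resulting deadlocks by exchanging probes, but with the classical algorithms a single call may trigger a search of the whole wait-for graph.

We show that this cost can be almost entirely avoided in the AND model. We construct deterministic, asynchronous, black-box monitors that only observe their services and have neither false positives nor false negatives. In a network of $n$ services they send $2^{O(\log^{3/4}n)}=n^{o(1)}$ short probes per call, amortised over any execution, and use only connections that the services have opened. The core is a distributed algorithm for incremental cycle detection that handles $m$ arc insertions with $m^{1+o(1)}$ messages. The best earlier bound that we know of for sparse graphs is $\tilde O(m^{3/2})$, and it uses randomisation and synchrony. We also prove that the OR model has no such monitors: it requires $\Omega(\sqrt n/\log n)$ probes per call.

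## 1 Introduction

A service in a distributed application often handles a request by making several remote procedure calls in parallel. It may need every response, as when it assembles a result from several back ends. It may instead need only the first, as when it queries replicas. These are the *AND* and *OR* request models of Chandy, Misra and Haas [8]. In both, a group of services can end up waiting for one another forever.

**Monitoring RPC deadlocks.** Rowicki, Francalanza and Scalas [21] attach a black-box monitor to each service and prove that the monitors report a deadlock exactly when there is one. Their services make one call at a time, and their monitors are proxies that intercept all traffic. They leave the AND model, the OR model and monitors that merely observe as future work.

They study overhead experimentally, and its worst case is large. Suppose that a chain of waiting services ends in $u$. Let a new service $v$ call a new service $w$, and then let $u$ call $v$. Their algorithm sends a probe back along the whole chain. Repeating this step costs $\Theta(n^2)$ probes for $n$ calls, without any deadlock. The classical algorithms for multiple requests have the same weakness, since each detection may visit every edge of the wait-for graph.

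**The challenge: precise monitoring at low cost.** We ask how many probes are needed by monitors with the following properties.

1. They are *black-box observers*: they learn of queries and responses after arbitrary delays, and cannot hold back or modify them.
2. They are *local*: two monitors exchange probes only if one of their services has called the other. In particular, there is no coordinator that everybody can reach in one step.
3. They are *precise*: every alarm is true, and every deadlock causes an alarm.

**Contributions and outline of the paper.** We define the model in §2, and then contribute the following.

1. In §3 we give a system of local rules that detects cycles in a growing directed graph. In §4 we prove that it is sound, complete and cheap under every order of rule applications.
2. In §5 we execute the rules in an asynchronous network. This gives deterministic distributed incremental cycle detection with almost-linear message complexity (Theorem 5.2).
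3. In §6 we prove the main result: **AND networks have precise monitors that send $n^{o(1)}$ probes per call** (Theorem 6.1).
4. In §7 we prove that **precise monitors for OR networks need $\Omega(\sqrt n/\log n)$ probes per call**, if probes have $O(\log n)$ bits (Theorem 7.1).

Related work is discussed in §8, and limitations in §9. Our cost measure is the total number of probes. As is usual for message complexity, local computation and memory are not charged. The upper bounds are proved from first principles, and the lower bound uses the communication complexity of set disjointness.

## 2 Networks, Monitors and Correctness Criteria

A network has $n$ services with names of $O(\log n)$ bits. All channels are reliable, FIFO and asynchronous. A *call* from $u$ to $v$ consists of up to four events, in this order:

1. $u$ sends the query;
2. $v$ receives the query;
3. $v$ sends the response;
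4. $u$ receives the response.

As in [21], a message is received when it reaches the mailbox. The call is *open* between events 1 and 3, *pending at $v$* between events 2 and 3, and *outstanding at $u$* between events 1 and 4. Both ends can name it "the $k$-th call from $u$ to $v$" by counting queries.

**Definition 2.1 (AND networks).** In an *AND network*, a service has at most one outstanding call to each service, and sends no response while it has an outstanding call. The *wait-for graph* has an arc $u\to v$ for each open call from $u$ to $v$. A *deadlock* is a directed cycle of this graph.

The single-threaded RPC services of [21] obey this discipline, with at most one outstanding call in total. OR networks are defined in §7.

**Definition 2.2 (Monitors).** Each service has a *monitor*, which is a deterministic automaton that knows $n$. It is notified of the events of its service in order, after arbitrary delays. On receiving a notification or a probe, it may change state, send finitely many probes and raise an alarm. The monitors of $u$ and $v$ may exchange probes only after a query has been sent between $u$ and $v$.

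Such monitors cannot influence the services, so they are transparent by construction. An execution is *fair* if every service message, notification and probe is eventually delivered.

**Criterion 2.3 (Preciseness).** Monitors are *precise* if both of the following hold.

- **Soundness:** whenever an alarm is raised, there is a deadlock.
- **Completeness:** in every fair execution with a deadlock, an alarm is raised.

Fairness does not oblige any service to take a step. Detection therefore cannot depend on further activity by the services. The monitors of [21] have the same property, because they reach their alarm along a *monitor-flushing* path.

## 3 A Rule System for Cycle Detection

Until §6 we study the following problem. At most $N$ arcs, none of them loops, are inserted into an initially empty directed graph. We must *mark* at least one arc of each directed cycle, and no arc that lies on no directed cycle. We write $m$ for the number of arcs inserted so far. By increasing $N$, we may assume that it exceeds a sufficiently large absolute constant.

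Our starting point is the interior-point approach of [7, 9, 10]. Keep a flow $f$ on the arcs, and push flow around cycles of the underlying undirected graph so as to increase $\sum\ln f$. A directed cycle always permits progress, whereas an arc on no directed cycle can never carry a large flow.

In a network, however, a push around a long cycle costs a message per arc and may gain very little. We therefore introduce virtual edges called *springs*. A spring stands for a long walk and absorbs flow without informing that walk. Its capacity is bought once, by withdrawing capacity from existing edges, and remains valid whatever later happens to those edges. It breaks only when it has stored enough potential to pay for a replacement.

### 3.1 Parameters and Edges

For $x>0$, let $\langle x\rangle$ be the least number $2^j\ge x$ with $j\in\mathbb Z$. Set

$$L=\langle\log_2 2N\rangle,\qquad b=\langle 2^{\sqrt L}\rangle,\qquad \rho=\langle 2^{L^{3/4}}\rangle,\qquad w_i=\rho^i,$$

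$$B=bL,\qquad S=4L,\qquad Q=2BS,\qquad K=4Q\rho,\qquad R=7K,$$

$$\alpha=64,\qquad \beta=64L,\qquad J=4\rho/\beta,\qquad \Gamma=(1+4\alpha)(1+4L\beta).$$

For large $N$, $J$ is a positive integer. Let $H$ be the least integer with $(K/L)^H\ge N$, and let $\kappa=(2\Gamma)^{-H}$.

The symbol $\gamma$ denotes any quantity bounded by $2^{O(L^{3/4})}$, with an absolute implied constant that may change between occurrences. Since $H=O(L^{1/4})$ and $K/\rho=2^{O(\sqrt L)}$, we have

$$K\le\gamma,\qquad 1/\kappa\le\gamma,\qquad (10K/\rho)^H\le\gamma. \tag{1}$$

**Definition 3.1 (Edges).** An *edge* $e=(u,v)$ is an arc or a spring. It has a weight $w(e)$, a length $\ell(e)$ and a *tension* $y(e)$.

- An *arc* has a flow $f$, initially 1. Its weight is 1, and $\ell(e)=y(e)=1/f$. It is *live* until it is marked.
- A *spring* has a fixed weight $w$ and a fixed length $\lambda$. It also has a *load* $\theta$ and a *wear* $z$, both initially 0. Its tension is $-\lambda\theta$, and its *stress* is $\sigma=\theta^2/2+z$. It is *live* until it breaks.

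Walks may traverse edges in either direction. For a walk $P$, we write $\ell(P)$ for the sum of its lengths and $y(P)$ for the sum of its tensions, with a minus sign for each backward traversal. Two distinct parallel edges form a simple cycle.

There are two operations on edges.

- *Pushing* $\delta$ forwards adds $\delta$ to $f$, or $\delta\lambda/w$ to $\theta$. Pushing backwards subtracts the same quantity.
- *Withdrawing* $c$ subtracts $c$ from $f$, or adds $c\lambda/w$ to $z$.

Edges are arranged in levels, and an edge of level $i$ has weight $w_i$. The *links* of level 0 are the arcs. The links of levels $1,\dots,H$ are springs. The *tethers* of levels $0,\dots,H-1$ are also springs. One end of a tether is its *anchor*, and the other is its *member*.

### 3.2 Agents and Rules

Rules are applied by *agents*. An agent has a level $i<H$ and a growing set of vertices, its *domain*. Each vertex belongs to the domains of at most $B$ agents of each level. An agent *owns* the springs that it creates.

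For each power of two, called a *scale*, an agent also keeps two private structures, both initially empty:

- a collection of *deposits*, each with a set of vertices called its *support*;
- $J$ undirected graphs called *layers*, whose edges are called *vouchers*.

A path is *short* if it has at most $2L$ edges.

**Definition 3.2 (Rules).** An agent of level $i$ may apply the following rules to live edges with both ends in its domain.

**Push.** Let $C$ be an oriented simple cycle of at most $R$ edges, each a level-$i$ edge or a level-$(i+1)$ link. If $y(C)\ge\kappa\ell(C)$, push $\delta=\langle\kappa w_i/(4\ell(C))\rangle$ around $C$.

**Tether.** Let $P$ be a simple path of level-$i$ links with exactly $2K$ vertices, and let $\lambda=\langle\ell(P)\rangle$. The rule applies if no vertex of $P$ is the member of a live tether of length $\alpha\lambda$ owned by the agent.

Withdraw $c=2w_i/(\alpha\lambda)$ from each edge of $P$, and record a deposit of scale $\lambda$ whose support is the vertex set of $P$. If some vertex now lies in $K$ supports of this scale, choose one such vertex $X$ and do the following.

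1. Choose one vertex from each of these $K$ supports, all distinct and different from $X$. Delete these $K$ deposits.
2. For each chosen vertex $v$, create a level-$i$ tether of length $\alpha\lambda$ with anchor $X$ and member $v$.
3. Remove the chosen vertices from the agent's other supports of scale $\lambda$. Delete each deposit that is left with at most $K$ vertices.

**Link.** A *bridge* from $X$ to $Y\ne X$ is a walk consisting of a level-$i$ tether with anchor $X$, a simple path of between 1 and $6K$ level-$i$ links, and a level-$i$ tether with anchor $Y$. Let $P$ be a bridge and $\mu=\langle\ell(P)\rangle$. The rule applies if the agent's own live links of length $\beta\mu$ contain no short path from $X$ to $Y$.

- (a) If some layer of scale $\mu$ has no short path from $X$ to $Y$, withdraw $c=w_i/(2\mu)$ from each edge of $P$, and add a voucher $XY$ to that layer.
- (b) Otherwise, delete one short path from $X$ to $Y$ in each of the $J$ layers, and create a level-$(i+1)$ link $XY$ of length $\beta\mu$.

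Every application ends with a *clean-up*. Flows below 1 are reset to 1, arcs with flow above $N^2$ are marked, and springs with stress at least 1 break.

Intuitively, Tether ensures that every path with many edges passes near an anchor. Link joins nearby anchors in a sparse graph, which forms the next level. Push makes the tensions of consecutive levels agree. A long directed cycle will then appear at some level as a cycle with few edges and positive tension. Deposits and vouchers collect small withdrawals until they suffice to buy springs.

**Proposition 3.3 (Elementary invariants).**

1. An application operates on each edge $e$ at most once, with an amount of at most $w(e)/(2\ell(e))$.
2. Fix an agent and a scale $\lambda$. Between applications, every support has more than $K$ vertices and every vertex lies in fewer than $K$ supports. Each vertex is the member of at most one of the agent's live tethers of length $\alpha\lambda$.
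3. All scales used lie in $[N^{-2},N^2]$. Hence there are at most $S$ of them.

*Proof.* Item 1 follows from the choices of $\delta$ and $c$.

For item 2, any vertex that reaches $K$ supports lies in the new deposit, and step 1 deletes that deposit. The choice in step 1 can be made greedily, because each support has at least $K$ vertices other than $X$. Step 3 keeps supports large. Together with the premise of Tether, it also ensures that no support contains the member of one of the agent's live tethers of length $\alpha\lambda$. This gives the last assertion.

For item 3, live arcs have lengths in $[N^{-2},1]$. Suppose that live level-$i$ links have length at most $\Lambda$. Then $\alpha\lambda=O(K\Lambda)$ and $\beta\mu=O(LK\Lambda)$ at level $i$. So all scales and spring lengths lie between $N^{-2}$ and $(O(LK))^H\le\gamma N\le N^2$. ∎

## 4 Proving the Cost and Preciseness of the Rule System

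A *run* is any finite sequence of arc insertions and rule applications, during which agents may appear and domains may grow.

### 4.1 A Potential that Bounds the Number of Applications

We use a standard fact about girth. A multigraph on $\nu\le2^L$ vertices with no cycle of at most $2L+1$ edges has at most $2\nu$ edges. Otherwise, repeatedly deleting vertices of degree at most 2 would leave a subgraph of minimum degree 3. A ball of radius $L$ in that subgraph would have more than $2^L$ vertices.

**Lemma 4.1 (Cost).** If agents of level $i$ make $a_i$ applications in a run, then $\sum_i w_ia_i\le\gamma m$.

*Proof.* Let $n_0\le2m$ be the number of vertices incident with arcs. Let $n_{i+1}$ be the number of vertices that have been anchors of level-$i$ tethers. The ends of all level-$i$ links are among the vertices counted by $n_i$. Let $r_i$ be the number of level-$i$ springs that have broken, and put

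$$U_i=Qn_i+r_i,\qquad U=\sum_{i=0}^H w_iU_i,\qquad W=\sum_{i=0}^H w_ir_i .$$

*Counting anchors.* Let $T_i$ be the number of level-$i$ tethers created. By Proposition 3.3, at most $BSn_i$ of them are live, so $T_i\le U_i$. Tethers are created $K$ at a time with a common anchor, so $n_{i+1}\le U_i/K$. Therefore

$$U\le Qn_0+\frac{Q\rho}{K}\,U+W\le 2Qm+\frac U4+W. \tag{2}$$

*Counting applications of Tether.* Each application creates one deposit. Step 1 deletes $T_i$ deposits in total. A deposit deleted in step 3 has lost at least $K$ vertices, and each new tether removes its member from fewer than $K$ supports. So step 3 deletes at most $T_i$ deposits. By Proposition 3.3(2), at most $BSn_i$ deposits remain. Thus Tether is applied at most $3U_i$ times at level $i$.

*Counting applications of Link.* Fix an agent and a scale. A link or voucher is added only if the graph that receives it has no short path between its ends. So the girth fact applies to the agent's live links of that scale, and to each layer. Summing over agents and scales, there are at most $Qn_{i+1}$ live links of level $i+1$, and the agents of level $i$ hold at most $JQn_{i+1}$ vouchers.

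Case (b) therefore occurs at most $U_{i+1}$ times. Each occurrence deletes at most $2LJ$ vouchers. Hence the number of occurrences of case (a) is at most

$$(2L+1)J\,U_{i+1}\le\rho\,U_{i+1}/4 .$$

*The potential.* Let

$$\Phi=\sum_{\text{all arcs}}\ln f\;-\sum_{\text{live springs}}w\sigma .$$

It starts at 0 and never exceeds $m\ln(2N^2)$. New edges do not change it, and resets only increase it. A spring that breaks increases it by at least the weight of the spring, for a total of at least $W$.

Withdrawing $c$ from an edge $e$ lowers $\Phi$ by at most $2c\,\ell(e)$. For a spring the loss is exactly $c\,\ell(e)$, and for an arc we use $-\ln(1-t)\le2t$ for $0\le t\le1/2$. So Tether loses at most $w_i/16$, and Link(a) loses at most $w_i$. By the counts above, all withdrawals together lose at most $3U/16+U/4\le U/2$.

Pushing $\delta$ along $e$ raises $\Phi$ by at least $\pm\delta y(e)-\delta^2\ell(e)^2/w(e)$, with the sign given by the direction. For a spring, expand the square. For an arc, use $\ln(1+t)\ge t-t^2$ for $|t|\le1/2$. In Push we have $\kappa w_i/4\le\delta\ell(C)\le\kappa w_i/2$, so the gain is at least

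$$\delta\ell(C)\Big(\kappa-\frac{\delta\ell(C)}{w_i}\Big)\ge\frac{\kappa^2w_i}{8}.$$

Let $G$ be the sum of the gains of all pushes. We have shown that $G+W-U/2\le m\ln(2N^2)$. By (2), $W\ge3U/4-2Qm$. Consequently

$$G+U/4\le m\big(\ln(2N^2)+2Q\big).$$

Finally, $\sum_i w_ia_i\le 8G/\kappa^2+4U\le\gamma m$ by (1). ∎

### 4.2 A Cut Invariant for Sound Marking

**Lemma 4.2 (Soundness).** When an arc is marked, it lies on a directed cycle of the arcs inserted so far.

*Proof.* Suppose that $(u,v)$ is marked, and that $u$ is not reachable from $v$ at that time. Let $x$ be the indicator function of the set reachable from $v$. For an edge $e=(p,q)$ put $\Delta(e)=x(q)-x(p)$. Every arc inserted so far has $\Delta\ge0$, and $\Delta(u,v)=1$.

Keep $x$ fixed and follow the run from its start. Let $\Psi$ be the sum of the following terms:

- $f\Delta$ for each arc;
- $\frac w\lambda\big((2-z)|\Delta|+\theta\Delta\big)$ for each live spring;
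- the amount $c$ withdrawn for a deposit or voucher, whenever $x$ is not constant on its support or on its two ends.

All terms are nonnegative, including that of a spring about to break. Indeed, before an operation we have $|\theta|+z\le\sigma+1/2<3/2$. By Proposition 3.3(1), the operation adds at most $1/2$ to this quantity. We now check that only insertions and resets can increase $\Psi$.

- A push from $p$ to $q$ adds $\delta(x(q)-x(p))$. These changes cancel around a cycle.
- Withdrawing $c$ along $P$ subtracts $c\sum_{e\in P}|\Delta(e)|$. This is at least the term of the new deposit or voucher.
- A new tether has the term $\frac{2w_i}{\alpha\lambda}|\Delta|$. This is at most the term of the deleted deposit from which its member was chosen, since that support also contained the anchor.
- A new link has the term $\frac{2w_{i+1}}{\beta\mu}|\Delta|=J\cdot\frac{w_i}{2\mu}|\Delta|$. If $\Delta\ne0$, each of the $J$ deleted paths contains a voucher whose term is $w_i/(2\mu)$.
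- Shrinking a support, deleting a deposit or breaking a spring cannot increase $\Psi$.

An insertion or reset adds at most 1, and an application makes at most $R$ resets. By Lemma 4.1, $\Psi\le m+R\gamma m\le N^2$. But the marked arc alone contributes more than $N^2$, a contradiction. ∎

### 4.3 Lifting Cycles for Complete Marking

**Definition 4.3 (Settled state).** A state is *settled* if both of the following hold.

1. No agent can apply a rule.
2. For each $i<H$, every connected set of at most $R$ live edges, each a level-$i$ edge or a level-$(i+1)$ link, lies within the domain of some agent of level $i$.

**Lemma 4.4 (Completeness).** In a settled state, every directed cycle contains a marked arc.

*Proof.* A closed walk splits into simple cycles and back-and-forth traversals of single edges, and the latter have tension 0. So a closed walk with a positive ratio $y/\ell$ contains a simple cycle whose ratio is at least as large. Since Push does not apply, for each $i<H$ we obtain:

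> (∗) Every closed walk $C$ of at most $R$ live level-$i$ edges and level-$(i+1)$ links satisfies $y(C)\le\kappa\ell(C)$.

Suppose that the live arcs contain a directed cycle. Put $\kappa_i=(2\Gamma)^{-i}$. We claim that for every $i\le H$ there is a simple cycle $Z$ of live level-$i$ links with at most $N(L/K)^i$ edges and $y(Z)\ge\kappa_i\ell(Z)$. For $i=H$ such a cycle would have at most one edge, which is impossible. The claim therefore proves the lemma.

For $i=0$, take the directed cycle, on which $y=\ell$. Now let $Z$ be given at a level $i<H$, with $h$ edges. Since $\kappa_i>\kappa$, (∗) gives $h>R$. Split the vertices of $Z$ into $q=\lfloor h/2K\rfloor\ge2$ consecutive blocks of $2K$ vertices, followed by fewer than $2K$ others. Let $Z_j$ be the path on block $j$. Indices are taken modulo $q$.

Tether does not apply to $Z_j$. So some vertex $v_j$ of $Z_j$ is the member of a live level-$i$ tether of length at most $2\alpha\ell(Z_j)$. Let $X_j$ be its anchor. Let $P_j$ be the walk that goes from $X_j$ to $v_j$, then along $Z$ to $v_{j+1}$, and then to $X_{j+1}$. It uses at most $6K$ links. Over all $j$, each of these tethers is traversed once in each direction, so

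$$\sum_j y(P_j)=y(Z),\qquad \sum_j\ell(P_j)\le(1+4\alpha)\ell(Z).$$

If $X_j=X_{j+1}$, let $P'_j$ be empty. Otherwise $P_j$ is a bridge to which Link does not apply. Then there is a short path $P'_j$ from $X_j$ to $X_{j+1}$ made of live level-$(i+1)$ links, each of length at most $2\beta\ell(P_j)$. In both cases $\ell(P'_j)\le4L\beta\,\ell(P_j)$, and hence

$$\sum_j\big(\ell(P_j)+\ell(P'_j)\big)\le\Gamma\ell(Z).$$

The walk $P_j$ followed by the reverse of $P'_j$ is closed and has at most $6K+2+2L\le R$ edges. By (∗),

$$y(P'_j)\ge y(P_j)-\kappa\big(\ell(P_j)+\ell(P'_j)\big).$$

Let $Z'$ be the closed walk $P'_1\cdots P'_q$. Since $\kappa\Gamma\le\kappa_i/2$, we get

$$y(Z')\ge(\kappa_i-\kappa\Gamma)\ell(Z)\ge\tfrac12\kappa_i\ell(Z)>0,\qquad \ell(Z')\le\Gamma\ell(Z).$$

Thus $Z'$ is nonempty and has ratio at least $\kappa_{i+1}$. It has at most $2Lq\le(L/K)h$ edges. One of its simple cycles proves the claim for $i+1$. ∎

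## 5 Executing the Rules in an Asynchronous Network

Now let each vertex be a processor that has a unique identifier and knows $N$. An inserted arc is announced to one of its ends and opens a two-way channel between them. Insertions may occur at any time, including concurrently. We first construct the agents and then let them run the rules.

### 5.1 Constructing the Agents

**Lemma 5.1 (Growing covers).** On a growing multigraph with at most $2N$ vertices, a deterministic asynchronous algorithm can create agents, each hosted at a vertex, with the following properties.

1. Each vertex joins at most $B$ domains, and has a fixed route of at most $\gamma$ edges to each agent that it joins.
2. Whenever no message is in transit, every ball of radius $R$ around a non-isolated vertex lies in some domain.
3. At most $\gamma$ messages are sent per edge, amortised.

*Proof.* Agents have *ranks* $j\ge0$. Put $d_j=4^jR$. A vertex creates an agent of rank 0 when it gets its first edge.

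*Invitations.* A new agent of rank $j$ gives its host an invitation with budget $d_j$. A vertex accepts the first $b$ distinct agents of rank $j$ that invite it, and ignores all others. It is *full* at rank $j$ once it has accepted $b$ of them.

For each accepted agent, the vertex stores the largest budget received and the neighbour that supplied it. If this budget is positive, the vertex sends the invitation, with the budget reduced by one, over all its present and future edges. It does so again whenever the stored budget increases.

On accepting an agent, the vertex sends it a join message, which follows the stored neighbours. Budgets increase strictly along the way, so the message arrives within $d_j$ steps. The walk that it took is kept as the route.

*Promotion.* When a vertex becomes full at rank $j$, it locks its $b$ agents one at a time, in increasing order of identifier. Requests for a held lock wait in a queue. If the vertex finds an agent that is *spent*, it releases its locks and gives up. Otherwise it declares all $b$ agents spent, releases them, and creates an agent of rank $j+1$. Being locked or spent has no other effect on an agent.

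Each rank has at most $1/b$ times as many agents as the preceding one. So all ranks are at most $\sqrt L$, and $d_j\le\gamma$. This gives item 1. A vertex forwards at most $d_j$ invitations per accepted agent over each edge, and causes $O(bd_j)$ messages per rank by joining and promotion. This gives item 3.

For item 2, suppose that no message is in transit. Locks are taken in a common order, so every attempt at promotion has ended. Fix a non-isolated vertex $v$, and suppose that some agent $A$ of rank $j$ is within distance $d_j-R$ of $v$. This holds for $j=0$.

If no vertex within distance $d_j$ of $A$ is full at rank $j$, then all these vertices have joined $A$, and they include the ball around $v$. Otherwise take such a full vertex. Either it created an agent of rank $j+1$, or it shares an agent with a vertex that did. So an agent of rank $j+1$ lies within distance $(d_j-R)+3d_j=d_{j+1}-R$ of $v$. Ranks are bounded, so the first case must eventually occur. ∎

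### 5.2 Distributed Incremental Cycle Detection

**Theorem 5.2.** There is a deterministic asynchronous algorithm with the following guarantees for every sequence of $m\le N$ arc insertions.

- **Soundness:** every marked arc lies on a directed cycle.
- **Completeness:** if all messages are eventually delivered, every directed cycle eventually contains a marked arc.
- **Cost:** at most $m\cdot2^{O(\log^{3/4}N)}$ messages are sent. Each holds $O(1)$ identifiers and $O(\log N)$ further bits.

*Proof.* *Routes.* Each edge gets a *route*, which is a walk in the input graph between its ends. The processors on the walk keep forwarding entries, indexed by the edge and the position in the walk.

An arc is its own route. The route of a tether is obtained by concatenating routes along the path of its deposit, which the agent remembers. The route of a link is obtained by concatenating routes along the bridge used in case (b). Routes are kept after their edges cease to be live. By induction, a level-$i$ link has a route of at most $(10K)^i$ arcs, and a level-$i$ tether has one of at most $2K(10K)^i$ arcs.

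For $i<H$, let the *overlay* $O_i$ consist of all level-$i$ edges and level-$(i+1)$ links ever created. It only grows. By (1), sending a message over one of its edges costs at most

$$(10K)^{i+1}\le\gamma w_i \tag{3}$$

real messages. We obtain the agents of level $i$ by running Lemma 5.1 on $O_i$.

*Views.* One end of each edge, its *keeper*, holds the record of the edge, a version number and a lock. For each overlay that contains the edge, the keeper reports the record to every agent that it joins or has joined in that overlay. It reports again after every change. An edge lies in at most two overlays, so at most $2B$ agents receive these reports.

An agent's *view* holds the latest known records of the edges with both ends in its domain. Its own springs enter the view as soon as it creates them.

*Transactions.* Whenever an agent is idle and a rule applies in its view, it starts a transaction. It locks the at most $R$ edges of the cycle $C$ or walk $P$, in increasing order of identifier, and obtains their current records. If one of them is newer than the record on which it based its choice, it updates its view, releases the locks and *aborts*. Otherwise it *commits*: it applies the rule, writes the changed records, and installs the routes and records of any new springs. It releases the locks after all of this has been acknowledged.

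Order the committed transactions by the time at which they obtain their last lock. Together with the insertions, they form a run of the rule system, for two reasons. First, the locked records reflect all earlier commits. Second, the remaining premises concern only private data and the *absence* of live springs owned by the agent. An own spring that is really live is also live in the view, so absence in the view implies real absence. Lemmas 4.1 and 4.2 therefore apply, and soundness follows.

*Cost.* An application at level $i$ creates or changes at most $R$ edges, all in overlays $O_j$ with $j\le i+1$. Its transaction takes $\gamma$ overlay messages, including the installation of routes. We charge three further costs to each creation or change of an edge.

- The work of Lemma 5.1 for a new edge takes $\gamma$ overlay messages.
- There are at most $2B$ reports of the new record, each taking $\gamma$ overlay messages.
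- There are at most $2B$ aborts caused by the superseded version, each taking $\gamma$ overlay messages. An agent that aborts because of a version never uses that version again.

By (3), the application is charged at most $\gamma w_{i+1}\le\gamma w_i$ real messages. In the same way, an insertion is charged $\gamma$ messages. By Lemma 4.1, the total is at most $\gamma(m+\sum_i w_ia_i)\le\gamma m$.

All amounts, weights and spring lengths are powers of two between $N^{-O(1)}$ and $N^{O(1)}$. So $f$, $\theta$ and $z$ are represented exactly with $O(\log N)$ bits. All counters are polynomially bounded.

*Completeness.* Only finitely many messages are sent. So at some time after the last insertion, none is in transit. No transaction is then waiting, because locks are taken in a common order. All views are exact, and no rule applies in any of them. By Lemma 5.1(2), the state is settled. Lemma 4.4 completes the proof. ∎

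## 6 Precise Monitors for AND Networks

Theorem 5.2 cannot be applied directly to the wait-for graph. That graph loses arcs, and delayed observers may disagree about its contents. We instead use a growing graph of facts of the form "this call cannot be answered before that one". Such facts stay true however late they are observed.

**Theorem 6.1 (Main result).** AND networks with $n$ services have monitors with the following guarantees.

- **Soundness:** if a monitor raises an alarm, its service lies on a cycle of the wait-for graph.
- **Completeness:** in a fair execution, every cycle of the wait-for graph contains a service whose monitor raises an alarm.
- **Cost:** in every execution with $m$ calls, at most $m\cdot2^{O(\log^{3/4}n)}$ probes are sent, each of $O(\log(n+m))$ bits.

*Proof.* *Epochs.* Each monitor has an epoch number, initially 0. It advances this number after observing $n^2$ events in one epoch. It also advances on hearing of a later epoch, passing through all the intermediate ones. It announces its number to the other party of each event that it observes. After each advance, it announces the number to all such parties so far.

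Each epoch $t$ has its own graph $G_t$ and its own instance of Theorem 5.2. A monitor simulates the vertices that it hosts in all these instances, whatever its current epoch. It raises an alarm when an arc that it keeps is marked.

*The graph $G_t$.* A call $c$ is represented by a vertex $c^{\rm out}$ at the caller's monitor and a vertex $c^{\rm in}$ at the callee's monitor. A vertex is created when it is first mentioned. The monitor of $v$ keeps two binary tries, indexed by service names:

- the *in-trie* has a leaf $c^{\rm in}$ for each call $c$ that it sees as pending at $v$;
- the *out-trie* has a leaf $d^{\rm out}$ for each call $d$ that it sees as outstanding at $v$.

The tries are updated by path copying [22]. An update creates fresh versions of the $O(\log n)$ inner nodes on one root-to-leaf path, and leaves old nodes unchanged. On entering an epoch, the monitor builds new tries by inserting its at most $2n$ current calls.

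All trie nodes of epoch $t$ are vertices of $G_t$. The monitor inserts the following arcs:

1. an arc to each new inner node of the in-trie from each of its children;
2. an arc from each new inner node of the out-trie to each of its children;
3. after each update, an arc from the current root of the in-trie to that of the out-trie, if both tries are nonempty;
4. the *call arc* $c^{\rm out}\to c^{\rm in}$, when $c^{\rm in}$ enters the in-trie.

Only call arcs join different monitors, so all probes are permitted by Definition 2.2. The arcs of types 1–3 form an acyclic graph. They contain a path from $c^{\rm in}$ to $d^{\rm out}$ exactly when these leaves were simultaneously in one monitor's tries during epoch $t$.

*Cost.* Each $G_t$ has $O(n^3\log n)$ arcs, so we can use Theorem 5.2 with $N=O(n^4)$. The first entry into an epoch $t\ge1$ requires $n^2$ events in epoch $t-1$. So at most $4m/n^2$ such epochs are ever entered. Each costs $O(n^2)$ announcements of an advance and $O(n^2\log n)$ arcs for rebuilding. Each event costs one announcement and $O(\log n)$ arcs.

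In total there are $O(m)$ announcements and $O(m\log n)$ arcs, and Theorem 5.2 gives the bound on probes. Epoch numbers and vertex identifiers have $O(\log(n+m))$ bits.

*Soundness.* A marked arc lies on a directed cycle of some $G_t$. Let $c_1,\dots,c_r$ be the calls whose call arcs occur on it, in cyclic order, and let $v_j$ be the callee of $c_j$. At some moment, $c_j$ was pending at $v_j$ while $c_{j+1}$ was outstanding at $v_j$. By Definition 2.1, $v_j$ can answer $c_j$ only after receiving the response to $c_{j+1}$.

So none of these calls can be the first to be answered, and all are open. They form a closed walk of the wait-for graph through the services $v_j$. The monitor that raised the alarm belongs to one of these services.

*Completeness.* Let the open calls $c_1,\dots,c_r$ form a cycle. As above, none is ever answered. By fairness, there is a time at which each monitor on the cycle has observed both the arrival of its incoming call and the departure of its outgoing call. These two calls then stay in its tries forever.

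Let $t$ be the largest epoch of these monitors at that time. The announcements bring each of them through epoch $t$. So $G_t$ acquires a directed cycle whose vertices are all hosted by these monitors. The instance for $G_t$ has finite input, even if other services run forever. By Theorem 5.2, it marks an arc of that cycle. ∎

## 7 A Lower Bound for OR Networks

**Definition 7.0 (OR networks).** In an *OR network*, an unlocked service may send a nonempty batch of queries in one step, and thereby becomes *locked*. The first response to the batch unlocks it, and the other queries are cancelled. Only unlocked services respond. A *deadlock* is a nonempty set of locked services such that every query in their current batches is unanswered and addressed to a member of the set.

Deadlocks are again permanent. We let monitors observe batches and cancellations, so the bound below does not come from any difficulty in recognising OR queries.

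We use the following theorem [14, 20]. Suppose that Alice holds $X\subseteq\{1,\dots,k\}$ and Bob holds $Y\subseteq\{1,\dots,k\}$. Every public-coin protocol that decides whether $X\cap Y=\emptyset$, with error at most $1/3$ on every input, communicates $\Omega(k)$ bits in the worst case.

**Theorem 7.1.** Let $\log_2n\le s=o(\sqrt n)$. Consider precise monitors for OR networks with $n$ services, whose probes have at most $s$ bits in executions with at most $5n$ calls. In some deadlock-free execution with at most $5n$ calls, they send $\Omega(n^{3/2}/s)$ probes.

*Proof.* Let $k$ be the largest integer with $(k+1)^2+1\le n$. We use a service $a$ and services $p_{j,t}$, arranged in rows $0\le j\le k$ and columns $1\le t\le k+1$. In the *base position*:

- in each row $j\ge1$, the service $p_{j,t}$ waits for $p_{j,t+1}$ for $t\le k$, and $p_{j,k+1}$ is unlocked;
- in row 0, the service $p_{0,t}$ waits for $p_{0,t-1}$ for $t\ge2$, and $p_{0,1}$ waits for $a$;
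- $a$ is unlocked.

This position has no deadlock and is reached with at most $n$ calls.

*Tests.* Let $X,Y\subseteq\{1,\dots,k\}$ with $X\ne\emptyset$. In the *test* $(X,Y)$, service $a$ sends a batch to $\{p_{j,1}:j\in X\}$. For each $j\in\{1,\dots,k\}\setminus Y$, service $p_{j,k+1}$ calls $p_{0,k+1}$. These queries are delivered, and the services then pause.

If $X\cap Y=\emptyset$, then $a$, row 0 and the rows in $X$ form a deadlock.

If $j\in X\cap Y$, the base position can be restored. Responses travel along row $j$ to $a$, and from $a$ along row 0. Then $p_{0,k+1}$ answers its callers, and rows $j$ and 0 repeat their calls. As deadlocks are permanent, none has occurred. The test and the restoration use at most $4(k+1)$ calls.

During a pause we run the monitors in *ticks*. The first tick delivers all undelivered notifications and probes. Each later tick delivers the probes sent in the preceding one. Deliveries within a tick follow a fixed order. Once a tick sends no probe, nothing further happens.

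*Some deadlock-free test is expensive.* Fix any configuration with the services in the base position, reached after fewer than $k$ tests. Let $M$ be the maximum number of probes sent during a test with $X\cap Y\ne\emptyset$ from this configuration. We show that $M=\Omega(k^2/s)$, and may assume that $M\le n$.

Alice and Bob decide disjointness as follows; if $X$ is empty, Alice simply says so. They choose $t\in\{1,\dots,k\}$ uniformly at random. Alice simulates the monitors of $a$ and of the columns up to $t$, and Bob simulates the remaining columns. Alice's notifications depend only on $X$, and Bob's only on $Y$.

They simulate $M+1$ ticks, but give up as soon as more than $3M/k$ probes cross between columns $t$ and $t+1$. To skip ticks without crossings, each player announces the next tick at which their side would send a probe across if none arrived first. They advance to the earlier of the two ticks and exchange its crossing probes. This takes $O((M/k+1)s)$ bits in total.

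They answer "intersecting" exactly when they did not give up, no alarm was raised, and tick $M+1$ sent no probe.

On disjoint inputs they never give this answer. Otherwise the simulated execution would be fair and deadlocked, but would have no alarm.

On intersecting inputs there is no alarm, by soundness. At most $M$ probes are sent, so none is sent in tick $M+1$. Each probe crosses at most one of the $k$ cuts, so the players give up with probability less than $1/3$.

The disjointness bound now gives $(M/k+1)s=\Omega(k)$. Since $s=o(k)$, we get $M=\Omega(k^2/s)$.

*Repetition.* Perform $k$ such expensive tests in succession, restoring the base position after each. The execution is deadlock-free and has at most $n+4k(k+1)\le5n$ calls. The monitors send $\Omega(k^3/s)=\Omega(n^{3/2}/s)$ probes. ∎

With probes of the size used in Theorem 6.1, this is $\Omega(\sqrt n/\log n)$ probes per call.

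## 8 Related Work

### 8.1 Distributed Deadlock Detection

Our correctness criterion is adapted from [21], whose algorithm builds on the edge-chasing methods of [8, 18]. For general request models, a single detection can be performed with a number of messages linear in the size of the wait-for graph [6]. Ling, Chen and Chiang [17] survey such bounds and study how often detection should be started. Awerbuch and Micali [2] reduce dynamic deadlock resolution to its static version. We know of no earlier subpolynomial bound per request for the AND model under requirements 1–3, and of no earlier separation of the AND and OR models in this measure.

Krivokapić, Kemper and Gudes [16] use dynamically created detection agents, each responsible for a connected component of the wait-for graph. Our agents cover neighbourhoods in a hierarchy of overlays. Hellerstein and Alvaro [13] explain the connection between monotone information and deadlock detection without coordination, which also underlies §6.

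### 8.2 Incremental Cycle Detection

The closest distributed result is due to Cohen, Fiat, Kaplan and Roditty [11]. Their labelling algorithm sends $O(m^{3/2}\sqrt{\log n})$ messages in expectation and assumes synchrony. They also give variants for dense graphs, matching the sequential bounds of Bender et al. [4] up to logarithmic factors. Theorem 5.2 lowers the exponent $3/2$ to $1+o(1)$ and needs neither randomness nor synchrony.

Chen, Kyng, Liu, Meierhans and Probst Gutenberg [9] obtained almost-linear *sequential* time, using the interior-point framework of [7, 10]. Three ideas in our proof come from that line of work: making progress along cycles of good ratio, inferring from a large flow that an arc lies on a cycle, and alternating vertex and edge sparsification. Their data structures update long paths implicitly in shared memory, which does not bound the number of messages in a network. The new ingredients here are the springs, the withdrawals that back their capacity, and the accounting of Lemma 4.1.

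### 8.3 Other Techniques

The Link rule uses the greedy spanner of Althöfer et al. [1], whose small recourse under deletions was exploited in [5]. Its layers resemble the spanner bundles of Koutis [15]. Lemma 5.1 is an asynchronous, incremental form of the sparse covers of Awerbuch and Peleg [3], with weaker parameters. The lower bound combines parallel long paths, as in [12], with the simulation of synchronous executions in the style of [19].

## 9 Conclusion and Future Work

The two classical request models differ sharply in the cost of monitoring them. Observing black-box monitors detect AND deadlocks precisely with $n^{o(1)}$ probes per call, while OR deadlocks require $\Omega(\sqrt n/\log n)$.

The upper bound is asymptotic, and its parameters are not practical. It limits the total number of probes, but does not balance them: in a well-connected network, one agent may receive a large share. We have also not bounded the agents' computation or memory, or the detection latency. Unlike those of [21], our proofs are not mechanised.

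Three questions remain open. Can the overhead for AND networks be made polylogarithmic? Can each monitor's memory and load be kept nearly proportional to the traffic of its own service? Is $n^{1/2+o(1)}$ probes per call attainable for OR networks?
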